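# Compatible connections on almost contact metric 5-manifolds: a short proof by self-duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puhle determined which almost contact metric 5-manifolds admit a compatible connection with vectorial, skew-symmetric or traceless cyclic torsion. We give a short, self-contained proof without representation theory. Self-duality on the horizontal distribution reduces the traceless cyclic case to two vector equations. Their solution shows that the original uniqueness assertion in this case is false, and gives the correct statement. We also extend the traceless cyclic existence criterion to all odd dimensions.

## 1. Introduction

Let $(M^5,g,\xi,\eta,\varphi)$ be an almost contact metric manifold. We use the conventions of [P] and identify vectors with 1-forms. Put
$$\Phi(X,Y)=g(X,\varphi Y),\qquad N(X,Y,Z)=g\big(X,[\varphi,\varphi](Y,Z)+d\eta(Y,Z)\xi\big).$$
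An orthonormal frame is *adapted* if $\Phi=e_{12}+e_{34}$ and $\xi=e_5$. Such frames orient $M$.

Every metric connection has the form
$$g(\nabla_XY,Z)=g(\nabla^g_XY,Z)+A(X,Y,Z),$$
where $A(X)$ is a 2-form. The cyclic sum $\mathfrak S A$ and the trace of $A$ are
$$bA=\sum_i e_i\wedge A(e_i),\qquad cA=\sum_i e_i\lrcorner A(e_i).$$
The torsion is $T(X,Y,Z)=A(X,Y,Z)-A(Y,X,Z)$. Cartan's three types of torsion are:

- **(V)** *vectorial*: $A(X)=X\wedge\alpha$ for a 1-form $\alpha$;
- **(S)** *skew-symmetric*: $A$ is a 3-form;
- **(C)** *traceless cyclic*: $bA=0$ and $cA=0$.

The connection is *compatible* if $\xi,\eta,\varphi$ are parallel. Puhle splits the intrinsic torsion as $\Gamma=\Gamma_1+\dots+\Gamma_{10}$ with $\Gamma_i\in\mathcal W_i$. We recall these spaces in §4.

**Theorem 1.** *A compatible connection of a given type exists if and only if $\Gamma$ lies in the class below, and if and only if the corresponding equations hold.*

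| Type | Class | Equations |
|---|---|---|
| (V) | $\mathcal W_1\oplus\mathcal W_2$ | $N=\eta\otimes d\eta$ and $d\Phi=-2(\frac14\delta\eta\,\eta+\xi\lrcorner d\eta)\wedge\Phi$ |
| (S) | $\mathcal W_3\oplus\dots\oplus\mathcal W_6$ | $N$ is a 3-form and $d\Phi(X,Y,\xi)+d\Phi(\varphi X,\varphi Y,\xi)=0$ |
| (C) | $\bigoplus_{i\ne1,4}\mathcal W_i$ | $\mathfrak SN=0$ and $d\Phi\wedge\Phi=0$ |

*In cases* (V) *and* (S) *the connection is unique, and is given respectively by*
$$A(X)=-X\wedge\big(\tfrac14\delta\eta\,\eta+\xi\lrcorner d\eta\big),\qquad A=\tfrac12\big(d\eta\wedge\eta+\xi\lrcorner(*d\Phi\wedge\Phi)\big).\tag{1}$$
*In case* (C) *the connections form an affine space over the sections of a vector bundle of rank $8$. Exactly one has torsion of least norm at every point, and it is given by Puhle's formula* (12). *In each case, the subclasses are characterized by the table in §5.2.*

### Previous results

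The class conditions, equations, formulas and subclass criteria are due to Puhle [P, Propositions 4.1–4.2, Theorems 4.1–4.3]. His proof decomposes the 50-dimensional space of tensors $A$ into fifteen irreducible $\mathrm U(2)$-modules and projects each to the space of intrinsic torsions. Case (C) then rests on a "lengthy but similar computation", which is omitted. I know of no other proof of that case.

Case (S) was settled in all dimensions by Friedrich and Ivanov [FI, Theorem 8.2]. Vectorial torsion for general $G$-structures is treated by Agricola and Friedrich [AF, Proposition 1.1]. Agricola, Di Pinto, Dileo and Kuhrt [ADDK] simplified the Chinea–Gonzalez classification [CG] using two endomorphisms, and obtained a new characterization of case (S).

Separating horizontal and vertical arguments, as we do, is standard; see [CG, ADDK]. Our computation of $N$ by complex types is the usual one in almost Hermitian geometry [G].

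### What is new

**A simpler proof.** The three existence and uniqueness problems are solved in §§2–3, using one elementary lemma on $\mathbb R^4$. The connections are found by solving the equations, so no formula has to be guessed. Neither the fifteen-module decomposition nor any irreducibility statement is needed. Sections 4 and 5 translate the answer into the notation of [P]. No result of the cited papers is assumed.

**A correction.** Theorem 4.3 of [P] asserts uniqueness in case (C). This is false. On flat $\mathbb R^5$ with its constant structure, take
$$A=e_1\otimes(e_{12}-e_{34})+e_4\otimes(e_{13}+e_{24}).$$
This tensor has values in $\mathfrak u(2)$, and
$$bA=-e_{134}+e_{134}=0,\qquad cA=e_2-e_2=0.$$
So both $\nabla^g$ and $\nabla^g+A$ are compatible and of type (C). The ambiguity is the module called $\mathcal A_{3,9}$ in [P]. Theorem 1 corrects this assertion and retains every other assertion of the five results of [P] cited above.

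**An extension.** Section 6 gives the existence criterion for (C) in every odd dimension.

## 2. Linear algebra

Let $H=\ker\eta$ and $J=\varphi|_H$. The letters $x,y,z,u$ denote vectors in $H$. We write $\star$ for the Hodge operator of $H$, keeping $*$ for that of $M$. Split $\Lambda^2H$ into
$$\Lambda_1=\langle\Phi\rangle,\quad \Lambda_2=\langle e_{13}-e_{24},\,e_{14}+e_{23}\rangle,\quad \Lambda_3=\langle e_{12}-e_{34},\,e_{13}+e_{24},\,e_{14}-e_{23}\rangle .$$
The forms in $\Lambda_1\oplus\Lambda_2$ are self-dual, and those in $\Lambda_3$ are anti-self-dual. The $J$-invariant forms are $\Lambda_1\oplus\Lambda_3=\mathfrak u(2)$, and the $J$-anti-invariant forms are $\Lambda_2$.

For elements of $\Lambda^2H$ or $H\otimes\Lambda^2H$, a subscript $j$ denotes the $\Lambda_j$-part. Define $\iota(u)\in H\otimes\Lambda^2H$ by $\iota(u)(x)=x\wedge u$, and write $\iota=\iota_1+\iota_2+\iota_3$.

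**Lemma 2.**

(a) *We have $c\,\iota_j(u)=\frac j2u$, and $H\otimes\Lambda_j$ is the orthogonal sum of $\iota_j(H)$ and the kernel of $c$.*

(b) *For $h\in H\otimes\Lambda^2H$, we have $\star bh=c(h_1+h_2-h_3)$.*

(c) *As an element of $H\otimes\Lambda^2H$, the 3-form $-\star u$ is $(\iota_1+\iota_2-\iota_3)(u)$.*

*Proof.* Each of the six basis forms $\omega$ above has squared norm $2$ and an orthogonal matrix. Its contribution to $c\,\iota(u)$ is therefore $\frac12\sum_i\omega(e_i,u)\,\omega(e_i,\cdot)=\frac12u$. Since $\dim\Lambda_j=j$ and $\iota$ is adjoint to $c$, (a) follows.

For (b) and (c), use the identity $x\lrcorner\star\beta=\star(\beta\wedge x)$. Taking $x=e_i$, $\beta=h(e_i)$ and summing gives (b). Taking $\beta=u$ gives (c). ∎

A tensor $A$ consists of four blocks:
$$P(x,y)=A(x,y,\xi),\quad a(y)=A(\xi,y,\xi),\quad Q(y,z)=A(\xi,y,z),\quad h=A|_H .$$
Write
$$P=\tfrac12F+tg+S_++S_-,\qquad Q_2=q,\qquad h_2=\iota_2(v)+k .$$
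Here $F$ is skew, and $S_\pm$ are symmetric and traceless with $S_\pm(Jx,Jy)=\pm S_\pm(x,y)$. The last splitting is that of Lemma 2(a), so $v=ch_2$ and $ck=0$. The definitions of $b$ and $c$ give
$$bA=bh+\eta\wedge(Q+F),\qquad cA=ch-a+4t\eta.\tag{2}$$

Let $\mathrm{pr}$ be the projection of 2-forms onto $\mathfrak m=\mathfrak u(2)^\perp=\Lambda_2\oplus(\eta\wedge H)$. The intrinsic torsion $\Gamma$ is the $\mathfrak m$-part of the Levi-Civita connection form in an adapted frame. A metric connection is compatible exactly when its connection form is $\mathfrak u(2)$-valued, that is, when $\mathrm{pr}A=-\Gamma$. In other words:

> Compatibility prescribes $F,t,S_\pm,a,q,v,k$, and leaves $Q_1,Q_3,h_1,h_3$ free.

We call the prescribed tensors the *data* of the structure. All these splittings are independent of the adapted frame, so the formulas below define smooth global tensors.

## 3. Solving the three problems

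**Case (V).** The tensor $X\mapsto X\wedge(s\eta+u)$ has blocks
$$(P,a,Q,h)=(sg,\,-u,\,0,\,\iota(u)).$$
So a solution exists exactly when $F,S_\pm,q,k$ and $v+a$ vanish. It is then necessarily
$$A(X)=X\wedge(t\eta-a).\tag{3}$$

**Case (S).** Every 3-form is $\eta\wedge\beta-\star u$ for unique $\beta\in\Lambda^2H$ and $u\in H$. By Lemma 2(c), its blocks are
$$(P,a,Q,h)=\big(\beta,\,0,\,\beta,\,(\iota_1+\iota_2-\iota_3)(u)\big).$$
So a solution exists exactly when $t,S_\pm,a,k$ and $2q-F_2$ vanish. It is then necessarily
$$A=\tfrac12\eta\wedge F-\star v.\tag{4}$$

**Case (C).** By (2), the equations are
$$t=0,\qquad Q=-F,\qquad bh=0,\qquad ch=a.$$
The first two can be satisfied exactly when $t$ and $q+F_2$ vanish. By Lemma 2(b), the last two are equivalent to
$$ch_1+v=\tfrac12a,\qquad ch_3=\tfrac12a .$$
These are always solvable. Indeed, by Lemma 2(a), $c:H\otimes\Lambda_1\to H$ is bijective, and $c:H\otimes\Lambda_3\to H$ is surjective with kernel $\mathcal K$ of rank $12-4=8$. The solutions are exactly
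$$Q=-F,\qquad h=\iota_1(a-2v)+\iota_2(v)+k+\tfrac13\iota_3(a)+\kappa,\qquad \kappa\in\mathcal K.\tag{5}$$

Let $A^0$ be the solution with $\kappa=0$. Lemma 2(a) gives $|A|^2=|A^0|^2+|\kappa|^2$. Also $bA=0$ gives $T(X,Y,Z)=-A(Z,X,Y)$, so $|T|=|A|$. Hence $A^0$ is the unique solution with torsion of least norm.

## 4. The classes

We recall Puhle's definitions of the spaces $\mathcal W_i\subset TM\otimes\mathfrak m$ and read off their data. Data not mentioned are zero.

- $\mathcal W_1$ and $\mathcal W_2$ consist of the projections of $X\mapsto X\wedge s\eta$ and $X\mapsto X\wedge u$. Their data are $t=s$ and $v=-a=u$, respectively.
- $\mathcal W_3,\mathcal W_4,\mathcal W_5$ consist of the projections of $\eta\wedge\beta$ with $\beta\in\Lambda_1,\Lambda_2,\Lambda_3$, respectively. Here $F=2\beta$ and $q=\beta_2$.
- $\mathcal W_6=\mathrm{pr}(\Lambda^3H)$. Here $v$ is arbitrary.
- $\mathcal W_7$ consists of the tensors $\theta_3(\beta):=3\eta\otimes\beta-\eta\wedge\beta$ with $\beta\in\Lambda_2$. Here $q=-F=2\beta$.
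- $\mathcal W_9$ consists of the traceless cyclic tensors with values in $\Lambda_2$. These have $P=0$ and $a=0$. By (2) and Lemma 2(b), exactly $k$ remains free.
- $\mathcal W_8$ (upper sign) and $\mathcal W_{10}$ (lower sign) consist of the traceless cyclic tensors with
$$\pm A(X,Y,Z)=A(\varphi X,Y,\varphi Z)+A(\varphi X,\varphi Y,Z).$$
In blocks, this says $a=0$, $Q=0$, $P(Jx,Jy)=\pm P(x,y)$ and $\pm h(x,y,z)=2h_2(Jx,y,Jz)$. The last equation forces $h=h_2$ and $|h|=2|h|$, so $h=0$. By (2), exactly $S_\pm$ remains free.

Thus the following are linear coordinates on $TM\otimes\mathfrak m$, and $\mathcal W_i$ is the subspace on which all but $w_i$ vanish.

| $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| $w_i$ | $t$ | $a$ | $F_1$ | $q+F_2$ | $F_3$ | $v+a$ | $2q-F_2$ | $S_+$ | $k$ | $S_-$ |

In particular $TM\otimes\mathfrak m=\bigoplus_i\mathcal W_i$, and $\Gamma_i=0$ exactly when $w_i=0$. The three conditions found in §3 are therefore the three class conditions of Theorem 1.

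## 5. Equations and closed formulas

**Lemma 3.** *On every almost contact metric 5-manifold,*
$$d\eta=F+\eta\wedge a,\qquad \delta\eta=-4t,\qquad \delta\Phi=J(2v-a)+\langle F,\Phi\rangle\eta,\tag{6}$$
$$d\Phi=2v\wedge\Phi+\eta\wedge B,\qquad B(y,z)=(2q+F_2+2tg+2S_+)(y,Jz),\tag{7}$$
$$\begin{aligned}N(\xi,\xi,z)&=a(z),& N(\xi,y,z)&=2F_2(y,z),\\ N(x,\xi,z)&=(2q+F_2+2S_-)(z,x),\quad& N|_H&=-4k.\end{aligned}\tag{8}$$

*Proof.* Use the compatible connection with $Q=q$ and $h=\iota(v)+k$. From $\nabla\eta=0$ and $\nabla\Phi=0$ we get
$$(\nabla^g_X\eta)(y)=A(X,y,\xi),\qquad (\nabla^g_X\Phi)(y,\xi)=A(X,Jy,\xi),$$
$$(\nabla^g_\xi\Phi)(y,z)=2q(y,Jz),\qquad (\nabla^g_x\Phi)(y,z)=2h_2(x,y,Jz).$$
Alternation and contraction give (6), as well as
$$B(y,z)=2q(y,Jz)+P(y,Jz)-P(z,Jy),$$
which is the stated value. The horizontal part of $\nabla^g\Phi$ has values in $\Lambda_2$ and trace $-2Jv$. So Lemma 2(b) gives $\star(d\Phi|_H)=-2Jv=\star(2v\wedge\Phi)$. This proves (7).

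Substitute $[Y,Z]=\nabla_YZ-\nabla_ZY-T(Y,Z)$ and $d\eta=\eta\circ T$ into the definition of $N$. The derivative terms cancel because $\nabla\varphi=0$, leaving
$$N(X,Y,Z)=T(Y,Z,X)-T(\varphi Y,\varphi Z,X)-T(\varphi Y,Z,\varphi X)-T(Y,\varphi Z,\varphi X).\tag{9}$$
The first three formulas in (8) now follow from
$$T(\xi,z,\xi)=a(z),\qquad T(y,z,\xi)=F(y,z),\qquad T(\xi,z,x)=(Q+P)(z,x).$$

For the last one, Lemma 2 gives $bk=0$ and $bh=0$, so $T(y,z,x)=-h(x,y,z)$. On $H$, formula (9) therefore says that $N$ is $-4$ times the part of $h$ of type $(3,0)+(0,3)$. The tensor $\iota(v)$ has no such part, because $g$ has type $(1,1)$. The tensor $k$ has no other part: it is $\Lambda_2$-valued, and $k(\bar x,y,z)=bk(\bar x,y,z)=0$ for $x,y,z$ of type $(1,0)$. ∎

For horizontal forms $\beta$ we have $*\beta=\star\beta\wedge\eta$ and $*(\eta\wedge\beta)=\star\beta$. Also $Ju\wedge\Phi=-\star u$. Hence $*d\Phi=2\eta\wedge Jv+\star B$, and
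$$\xi\lrcorner(*d\Phi\wedge\Phi)=-2\star v,\qquad *(\delta\Phi\wedge\Phi\wedge\eta)=a-2v,\qquad *(d\eta\wedge\eta)=\star F.\tag{10}$$
In case (C) we have $t=0$ and $q=-F_2$. Since $F_2(\cdot,J\cdot)\in\Lambda_2$ and $S_+(\cdot,J\cdot)\in\Lambda_3$, formulas (7) and (8) then give
$$(*d\Phi)(Jx,y)=(F_2-2S_+)(x,y),\qquad N(Jx,Jy,\xi)=(F_2+2S_-)(x,y).\tag{11}$$
The remaining assertions of Theorem 1 follow by substitution.

### 5.1. The equations

**(V)** By (8), $N=\eta\otimes d\eta$ says that $F,q,S_-,k$ vanish. The equation for $d\Phi$ then says that $v=-a$ and $S_+=0$.

**(S)** By (8) and $bk=0$, the tensor $N$ is a 3-form exactly when $a,k,S_-$ and $2q-F_2$ vanish. The equation for $d\Phi$ says that $t=0$ and $S_+=0$.

**(C)** Lemma 3 gives $\mathfrak SN=4\eta\wedge(q+F_2)$ and $d\Phi\wedge\Phi=2t\,\eta\wedge\Phi\wedge\Phi$.

In each case the equations are equivalent to the conditions of §3.

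### 5.2. The subclasses

The third column lists the criteria of [P]. The fourth rewrites them, within the given case, using (6), (8), (10) and (11). Within that case, each is equivalent to $w_i=0$.

| Case | $i$ | $\Gamma_i=0$ if and only if | In terms of the data |
|---|---|---|---|
| V | 1 | $\delta\eta=0$ | $t=0$ |
| V | 2 | $d\eta=0$ | $a=0$ |
| S, C | 3 | $\xi\lrcorner\delta\Phi=0$ | $F_1=0$ |
| S | 4 | $N=0$ | $F_2=0$ |
| S | 5 | $d\eta\wedge\eta=*d\eta$ | $F_3=0$ |
| S | 6 | $\xi\lrcorner(*d\Phi\wedge\Phi)=0$ | $v=0$ |
| C | 2 | $\xi\lrcorner d\eta=0$ | $a=0$ |
| C | 5 | $d\eta+(\xi\lrcorner d\eta)\wedge\eta=*(d\eta\wedge\eta)$ | $F_3=0$ |
| C | 6 | $*(\delta\Phi\wedge\Phi\wedge\eta)=3\,\xi\lrcorner d\eta$ | $v+a=0$ |
| C | 7 | $N(\xi,\varphi X,\varphi Y)=0$ | $F_2=0$ |
| C | 8 | $(*d\Phi)(\varphi X,\varphi^2Y)$ is skew in $X,Y$ | $S_+=0$ |
| C | 9 | $N(\varphi X,\varphi Y,\varphi Z)=0$ | $k=0$ |
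| C | 10 | $N(\varphi X,\varphi Y,\xi)$ is skew in $X,Y$ | $S_-=0$ |

### 5.3. The closed formulas

By (6) and (10), the solutions (3) and (4) are those in (1).

In case (C), formula (5) is already explicit. We check that $A^0$ agrees with Puhle's expression
$$-\tfrac12\theta_3\big(d\eta+(\xi\lrcorner d\eta)\wedge\eta\big)+\tfrac14\theta_4\big(*(\delta\Phi\wedge\Phi\wedge\eta)-3\,\xi\lrcorner d\eta\big)+\tfrac13\theta_5(\xi\lrcorner d\eta)+R.\tag{12}$$
Here $\theta_3$ is given by the formula in §4, for any 2-form. Using $u\lrcorner(\Phi\wedge\Phi)=2\star u$, the other terms are defined by
$$\begin{aligned}
\theta_4(u)(X)&=u\wedge X+X\lrcorner\star u-3\Phi(u,X)\Phi-\eta(X)\,u\wedge\eta,\\
\theta_5(u)(X)&=u\wedge X+2X\lrcorner\star u-6\Phi(u,X)\Phi+2\eta(X)\,u\wedge\eta,\\
R(X,Y,Z)&=\tfrac12\theta_3(*d\Phi)(\varphi X,Y,Z)-\tfrac14N(\varphi^2X,\varphi Y,\varphi Z)\\
&\quad+\tfrac12\eta(Y)N(\varphi X,\xi,\varphi Z)+\tfrac12\eta(Z)N(\varphi X,\varphi Y,\xi).
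\end{aligned}$$
Lemma 2(c) and the identity $\Phi(u,x)\Phi=-2\iota_1(u)(x)$ give
$$\theta_4=4\iota_1-2\iota_2,\qquad \theta_5(u)=(9\iota_1-3\iota_2+\iota_3)(u)+3\eta\otimes(u\wedge\eta).$$

The first term of (12) is $-\frac12\theta_3(F)$. It contributes $\frac12F$ to $P$ and $-F$ to $Q$. By (10), the next two terms add up to
$$-\tfrac12\theta_4(v+a)+\tfrac13\theta_5(a)=\iota_1(a-2v)+\iota_2(v)+\tfrac13\iota_3(a)+\eta\otimes(a\wedge\eta).$$
By (8) and (11), $R$ contributes $S_++S_-$ to $P$ and $k$ to $h$, and nothing else. The total is $A^0$. This completes the proof of Theorem 1. ∎

## 6. All odd dimensions

**Theorem 4.** *An almost contact metric manifold of dimension $2n+1\ge3$ admits a compatible connection with traceless cyclic torsion if and only if $\delta\eta=0$ and $\mathfrak SN=0$.*

*Proof.* Write $\beta'$ and $\beta''$ for the $J$-invariant and $J$-anti-invariant parts of a horizontal 2-form. As in §2, compatibility leaves exactly $Q'$ and the forms $h(x)'$ free. Formula (2) holds with $-\delta\eta$ in place of $4t$.

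Formula (9) holds for every compatible connection in every dimension. It gives
$$\mathfrak SN(\xi,y,z)=4(Q+F)''(y,z).$$
Since $\mathfrak ST=2bA$, it also shows that $\mathfrak SN|_H$ is $8$ times the $(3,0)+(0,3)$ part of $bh$. The two conditions are therefore necessary.

Conversely, assume they hold. Take a compatible connection with $Q'=-F'$. Then $Q=-F$, and $\psi=bh$ has type $(2,1)+(1,2)$. The tensor $h_\psi(x)=(x\lrcorner\psi)'$ satisfies $bh_\psi=2\psi$, as one sees by evaluating on vectors of pure type. Replacing $h$ by $h-\frac12h_\psi$ preserves compatibility and gives $bh=0$.

It remains to adjust the trace. The tensor
$$h_u(x)=x\wedge u+Jx\wedge Ju+2g(Ju,x)\Phi$$
has $J$-invariant values. Since $\sum_ie_i\wedge Je_i=-2\Phi$, it satisfies $bh_u=0$. Its trace is
$$ch_u=(2n-1)u+u+2u=(2n+2)u.$$
Adding $h_u$ with $u=(a-ch)/(2n+2)$ gives $ch=a$. By (2), the resulting compatible connection has $bA=0$ and $cA=0$. ∎
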